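\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cb}{\partial^*}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
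\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title[Bloch groups in subexponential time]{Bloch groups, Hecke neighbours, and zeta values in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the generalized Riemann hypothesis, we show that generators of the Bloch group of a number field of fixed degree and absolute discriminant $\Delta$ can be found in time $\exp(O(\sqrt{\log\Delta\log\log\Delta}))$. This is an analogue for $K_3$ of the subexponential algorithms for unit groups. For abelian fields we also obtain a basis modulo torsion and an exact dilogarithm formula for $\zeta_K(2)$. In particular, volumes of Bianchi orbifolds can be computed to high precision in subexponential time.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statements of the results}
Let $K$ be a number field of degree $d$ and signature $(r_1,r_2)$, with ring of integers $\Oc$ and absolute discriminant $\Delta$. Denote by $\Pc(K)$ the abelian group generated by symbols $[x]$, $x\in K\setminus\{0,1\}$, subject to the five-term relations
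$$
[x]-[x']+\Big[\frac{x'}{x}\Big]-\Big[\frac{1-1/x}{1-1/x'}\Big]+\Big[\frac{1-x}{1-x'}\Big]=0\qquad(x\ne x').
$$
Let $W(K)$ be the quotient of $K^\times\otimes K^\times$ by the elements $a\otimes b+b\otimes a$, and write $a\wedge b$ for the class of $a\otimes b$. The \emph{Bloch group} $\Bc(K)$ is the kernel of
$$
\delta:\Pc(K)\to W(K),\qquad [x]\mapsto x\wedge(1-x).
$$
The cokernel is $K_2(K)$. Suslin \cite{Sus} proved that $\Bc(K)$ is the quotient of $K_3^{\rm ind}(K)$ by a finite cyclic group. It is finitely generated of rank $r_2$, and its torsion is bounded in terms of $d$ (see \cite[Ch.~VI]{Wei}).

We are interested in finding generators of this group. The field is given by the multiplication table of an LLL-reduced basis of $\Oc$. By GRH we mean the Riemann hypothesis for Hecke $L$-functions. Put $\mathsf L(\Delta)=\exp\sqrt{\log\Delta\log\log\Delta}$.

\begin{Theorem}\label{th:gen}
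Assume GRH and fix $d\ge2$. There is a probabilistic algorithm which, given a number field $K$ of degree $d$, runs in time $\mathsf L(\Delta)^{O(1)}$ and returns a list of elements $\sum n_i[x_i]$ of $\Bc(K)$. With probability at least $2/3$, they generate $\Bc(K)$. Each $x_i$ has $O(\log\Delta)$ bits.
\end{Theorem}

For class groups and units, running times of this shape were proved by Hafner and McCurley \cite{HM} in the imaginary quadratic case, and recently by de Boer, Pellet-Mary and Wesolowski \cite{BPW} for all fields of fixed degree, in both cases under GRH. For $K_3$, the closest earlier work is that of Burns, de Jeu, Gangl, Rahm and Yasaki \cite{BJGRY}, who found the first proven generators, modulo torsion, of infinite $K_3$-groups of number fields. Their fields are imaginary quadratic. They use either a tessellation of hyperbolic space, which involves $\gg\Delta^{3/2}$ tetrahedra, or a direct search in the pre-Bloch group, and they certify the result by Lichtenbaum's formula. Belabas and Gangl \cite{BG} use a similar search to present $K_2(\Oc)$. As far as we know, no subexponential bound had been proved for such searches. Theorem~\ref{th:gen} does not use Lichtenbaum's formula, which is conjectural for general $K$.

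Let $\Dc$ be the Bloch--Wigner dilogarithm, and let $\sigma_1,\dots,\sigma_{r_2}$ represent the complex places of $K$. By work of Borel, Bloch and Suslin, $\zeta_K(2)$ is, up to an elementary factor, a rational multiple of a determinant of sums of values of $\Dc$ (see also \cite{Zag}). For abelian fields we can find such a formula, including the rational factor.

\begin{Theorem}\label{th:zeta}
Assume GRH and fix $d\ge2$. There is a probabilistic algorithm which, given an abelian number field $K$ of degree $d$, runs in time $\mathsf L(\Delta)^{O(1)}$ and returns, with probability at least $2/3$, a basis $\xi_1,\dots,\xi_{r_2}$ of $\Bc(K)$ modulo torsion and the number $q\in\Q$ such that
\begin{equation}\label{eq:zeta}
\zeta_K(2)=q\cdot\pi^{2(r_1+r_2)}\Delta^{-3/2}\cdot\big|\det\big(\Dc(\sigma_i\xi_j)\big)\big|.
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor:L}
Assume GRH. For a fundamental discriminant $D$, the first $n$ digits of $L(2,\chi_D)$ can be computed in probabilistic time $\mathsf L(|D|)^{O(1)}n^{O(1)}$. For $D<0$, the same is true of the volume of the Bianchi orbifold of $\Q(\sqrt D)$.
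\end{Corollary}

For comparison, the approximate functional equation needs about $|D|^{1/2}$ terms, as do the fastest of the other methods surveyed by Cohen \cite{Coh}. We have not estimated the implied constants, and we make no claim of practicality. For general $K$ we do not extract a basis from the generators, because we lack a suitable lower bound for the regulator.

\subsection{Ideas of the proof}
The Bloch group is the image of $H_3$ of an arithmetic group under an explicit $3$-cocycle due to Goncharov \cite{Gon}. We modify this cocycle by a coboundary so that its values on small matrices lie in a subgroup of $\Pc(K)$ of subexponential rank. This is a version of the elimination of primes of Bass and Tate \cite{BT}. It rests on smooth solutions of linear equations, in the spirit of \cite{LS}.

After enough random trials, the values of the cocycle generate a group $\Mc$ which contains almost all of its values. This does not yet show that $\Mc$ contains $\Bc(K)$: a cycle may have $\Delta^{O(1)}$ simplices, and one exceptional simplex can change its value. We therefore replace each vertex by a random Hecke neighbour at four large primes. Every simplex then becomes a bounded sum of simplices whose distribution hardly depends on the original one. A majority vote shows that the cocycle is a coboundary modulo $\Mc$.

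This last step is an instance of cosystolic expansion (compare \cite{EK}), and the vote is of the kind introduced in \cite{BLR}. The equidistribution of Hecke points is proved as in \cite{COU}. Hecke operators were used for the random self-reduction of ideal lattices in \cite{BDPW}.

\section{Consequences of the Riemann hypothesis}\label{sec:GRH}
We identify $\Oc$ with $\Z^d$ through the given basis, and put
$$
z=\mathsf L(\Delta),\qquad y=z^\kappa.
$$
An element of $K$ is \emph{moderate} if the numerators and denominators of its coordinates are $\Delta^{O(1)}$. A matrix, ideal or lattice is moderate if it has moderate entries or generators. In each statement, the exponent of $\Delta$ in the conclusion depends on $d$ and on the exponents in the hypothesis, but never on $\kappa$. Finitely many exponents occur in the end. We take the constant $\kappa$ large in terms of them, and $\Delta$ large in terms of $\kappa$; this excludes finitely many fields. Note that $y=\Delta^{o(1)}$.

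\emph{Quickly} means in expected time $y^{O(1)}$. Moderate ideals can be factored quickly by \cite{LP}. A nonzero integral ideal is \emph{$y$-smooth} if its prime factors have norm at most $y$. This section is devoted to the following result.

\begin{Proposition}\label{prop:smooth}
Let $f_j(t_1,t_2,t_3)$ be affine forms with moderate coefficients in $\Oc$. Suppose that each involves one or two of the variables, and that no two involve the same set of variables. Let $\fc_j$ be the ideal generated by the coefficients of $f_j$, including the constant term. Then one can quickly find moderate $t_1,t_2,t_3\in\Oc$ such that all the ideals $f_j(t_1,t_2,t_3)\fc_j^{-1}$ are $y$-smooth.
\end{Proposition}

\subsection{A weight on smooth ideals}
Let $b$ be a large constant, and set
$$
X=\Delta^b,\quad H=X^d,\quad \eps=\frac1{10(d+1)},\quad I=[(1-\eps)\log y,\log y].
$$
Let $u$ be the integer nearest to $\log H/((1-\eps/2)\log y)$, and $\rho$ the density of a sum of $u$ independent variables uniform on $I$. Then $|\rho'|\le1$. If
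\begin{equation}\label{eq:range}
|\tau-\log H|\le\tfrac{\eps}{5}\log H,
\end{equation}
then $\tau/u$ is in the middle half of $I$. Keeping $u-1$ of the variables within $|I|/(4u)$ of $\tau/u$, we get $\rho(\tau)\ge(2u)^{-u}/|I|$. Define
$$
\mu(\fn)=\sum_{\substack{\fp_1\cdots\fp_u=\fn\\ \log\Nm\fp_i\in I}}\ \prod_i\frac{\log\Nm\fp_i}{|I|\,\Nm\fp_i},\qquad V=\prod_{\Nm\fp\le z}\Big(1-\frac1{\Nm\fp}\Big).
$$
Let $c_K\ll(\log\Delta)^d$ be the residue of $\zeta_K$ at $1$. Write an ideal as $\fa=\fm\fn$, where $\fm$ is its largest $z$-smooth divisor, and put
$$
w(\fa)=Vc_K\,\frac{\Nm\fn\cdot\mu(\fn)}{\rho(\log\Nm\fn)}
$$
if $\log\Nm\fn$ satisfies \eqref{eq:range}. Otherwise, and for $\fa=0$, put $w(\fa)=0$. The function $w$ is supported on $y$-smooth ideals. Both $w$ and $1/\rho$, in the range \eqref{eq:range}, are at most $u^{O(u)}(\log\Delta)^{O(1)}$. Since $u\log u\ll(b/\kappa)\log z$, we may assume that they are at most $z^{1/100}$.

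Fix a smooth function $\varphi$ supported in $[-2,2]^d$ and equal to $1$ on $[-1,1]^d$. Write $e(x)=e^{2\pi ix}$.

\begin{Lemma}\label{lm:Fourier}
Fix $A$, and let $b$ be large in terms of $A$. Let $r,m\in\Oc$, where $m\neq0$ has coordinates at most $\Delta^A$, and let $\fc=(r,m)$ and $X\Delta^{-A}\le Y\le X$. Suppose that, for every embedding $\sigma$ and every $t\in[-2Y,2Y]^d$,
$$
X\Delta^{-A}\le|\sigma(r)|\le X\Delta^A,\qquad|\sigma(mt)|\le|\sigma(r)|/\Delta.
$$
Then for all $\theta\in\R^d$,
$$
\Big|\sum_{t\in\Oc}\big(w((r+mt)\fc^{-1})-1\big)\varphi(t/Y)e(\theta\cdot t)\Big|\le z^{-1/2}Y^d.
$$
\end{Lemma}
\begin{proof}
Call an error negligible if it is $O(z^{-2/3}Y^d)$. Put $Q=Y^{d/(d+1)}$. By Dirichlet's theorem, $\theta=a/q+\theta'$ with $a\in\Z^d$, $1\le q\le Q$ and $Y|\theta'|\ll Q/q$. Comparing Riemann sums of step $q$ with an integral, we get
\begin{equation}\label{eq:main}
\sum_t\varphi(t/Y)e(\theta\cdot t)=J\cdot q^{-d}\sum_{t\bmod q}e(a\cdot t/q)+O(QY^{d-1}),\qquad J=\int\varphi(t/Y)e(\theta'\cdot t)\,dt.
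\end{equation}
We will show that the sum weighted by $w$ has the same main term.

\emph{Step 1: exceptional terms.} Put $x=r+mt$, $\fq=(mq)$ and $x\fc^{-1}=\fm\fn$. The condition that a given ideal $\fd$ divides $x\fc^{-1}$ confines $t$ to at most one class modulo $\fd$. So the terms with $\fn$ not coprime to $\fq$ form a proportion $O(z^{-1}\log\Delta)$ of the box. If $\Nm\fm>H^{\eps/10}$, then $\fm$ has a divisor with norm between $H^{\eps/10}$ and $zH^{\eps/10}\le Y$. With $s=\log\log\Delta/(4\log z)$, Rankin's inequality gives
\begin{equation}\label{eq:Rankin}
\sum_{\substack{\fd\ z\text{-smooth}\\ \Nm\fd>H^{\eps/10}}}\frac1{\Nm\fd}\le H^{-\eps s/10}\exp\big(O(z^s\log\log z)\big)=z^{-\eps db/40+o(1)}\le z^{-1}.
\end{equation}
Both kinds of terms are therefore negligible, and we discard them.

\emph{Step 2: equidistribution.} Give the ideles the measure in which $\widehat\Oc^\times$ has mass $1$ and whose archimedean part is $dx/|\Nm x|$, where $\Oc$ has covolume $1$ for $dx$. The idele classes of norm one then have volume $c_K$. Let $\mathcal C$ be the idele class group modulo the elements of $\widehat\Oc^\times$ congruent to $1$ modulo $\fq$. An ideal $\fn$ coprime to $\fq$ defines an element of $\mathcal C$ of norm $\Nm\fn$, with inverse uniformizers as components. So $\mu$ defines a measure $\nu^{*u}$ on $\mathcal C$, where $\nu$ is a weighted sum over primes. Let $\nu_0$ be the measure which is invariant under the classes of norm one and for which the logarithm of the norm is uniform on $I$.

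Under GRH, the prime ideal theorem for Hecke characters (see \cite[\S5.7]{IK}) and partial summation give
$$
|\hat\nu(\chi)-\hat\nu_0(\chi)|\le\vartheta:=y^{-(1-\eps)/2}(\log\Delta)^{O(1)}
$$
for every unitary character $\chi$ of $\mathcal C$ with archimedean parameters at most $H^3$. Now $\hat\nu_0(\chi)=0$ unless $\chi=|\cdot|^{iv}$, in which case $|\hat\nu_0(\chi)|\le\min(1,2/(|I||v|))$. Hence $|\hat\nu^u-\hat\nu_0^u|\ll u(2\vartheta)^u$, with an additional term $u\vartheta/(1+v^2)$ when $\chi=|\cdot|^{iv}$. Note that $u(2\vartheta)^u=H^{-(1-\eps)/2+o(1)}$.

Put $T=\Delta^{A_1}Q/q$, where $A_1$ is large in terms of $A$. Let $k$ be a smooth probability density on $\mathcal C$, obtained by rescaling a fixed bump function to the archimedean ball of radius $1/T$ about $1$. Then
$$
\|k\|_2^2\le\Delta^{O(1)}\Nm\fq\cdot T^d\le\Delta^{O(1)}H^{d/(d+1)}.
$$
Since $\|\nabla k\|_2\ll T\|k\|_2$, the part of $\hat k$ with parameters above $H^3$ has norm $O(H^{-1}\|k\|_2)$. Fourier inversion and Plancherel's formula now give, for $b$ large,
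\begin{equation}\label{eq:density}
\nu^{*u}*k=c_K^{-1}\big(\rho(\log|\cdot|)+O(u\vartheta+1/T)\big)+E,\qquad\|E\|_2\le H^{-4\eps}.
\end{equation}

\emph{Step 3: summation.} Fix $\fm$, and put $\fb=\fc\fm$ and $e^\tau=|\Nm r|/\Nm\fb$. For $b$ large, $\tau$ is well inside the range \eqref{eq:range}, and $\Nm\fn=e^\tau(1+O(1/\Delta))$. Let $g(x)=e(a\cdot t/q)$ for $x=r+mt\in r+m\widehat\Oc$, and $g(x)=0$ elsewhere. Define a function $F$ on the ideles as follows. Its finite part is the restriction of $g$ to the generators of $\fb\widehat\Oc$. Its archimedean part is $r+mt\mapsto\varphi(t/Y)e(\theta'\cdot t)$. A unit whose conjugates are all $1+O(1/\Delta)$ equals $1$, so we may view $F$ as a function on $\mathcal C$, with $\|F\|_2\le\Delta^{O(1)}$.

Replace $w$ by $Vc_Ke^\tau\mu(\fn)/\rho(\tau)$, and smooth $F$ by $k$. Each $x$ belongs to only one $\fm$, so the total error is $O(z^2Y^d/\Delta)$. The terms belonging to $\fm$ now add up to
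$$
\frac{Vc_Ke^\tau}{\rho(\tau)}\int_{\mathcal C}F\cdot(\nu^{*u}*k).
$$
The term $E$ of \eqref{eq:density} contributes at most $\Delta^{O(1)}H^{1-4\eps}V/\Nm\fm$, which is negligible after summing over $\fm$. The rest is
$$
[\fc:m\Oc]\,\frac V{\Nm\fm}\Big(J\cdot{\rm avg}(g)+O\big(z^{-1}Y^d\,{\rm avg}|g|\big)\Big),
$$
where the averages are over the generators of $\fb\widehat\Oc$. But $V/\Nm\fm$ is the probability that $x\fc^{-1}$ has $z$-smooth part $\fm$, for $x$ uniform in $\fc\widehat\Oc$. Thus summing over $\fm$ averages $e(a\cdot t/q)$ over $t\in\widehat\Oc$, up to the two exceptional events of Step 1, which have probability $O(z^{-1}\log\Delta)$. We obtain the main term of \eqref{eq:main} with a negligible error.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:smooth}}
\begin{proof}
Choose the $t_i$ uniformly among the integer points of $[0,X)^d$, and put $w_j=w(f_j\fc_j^{-1})$. Consider a form $f_j=r+mt+m't'$ in two variables. We claim that
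\begin{equation}\label{eq:cut}
\mathbb E\big[(w_j-1)g(t)g'(t')\big]\ll z^{-1/2}\qquad\text{whenever }|g|,|g'|\le1.
\end{equation}
Take constants $A_3\gg A_2\gg1$ and $Y=X\Delta^{-A_3}$. Up to a proportion $O(1/\Delta)$, the range of $(t,t')$ is a disjoint union of blocks $\{(t_0+m's,\,t_0'-ms'): s,s'\in[0,Y)^d\}$. On a block we have $f_j=r_0+mm'(s-s')$.

Discard the blocks on which a conjugate of $r_0$ is smaller than $X\Delta^{-A_2}$. They cover a proportion $O(1/\Delta)$. Discard also those for which $(r_0,mm')\fc_j^{-1}$ has a prime factor $\fp$ with $\Nm\fp>z$. Such a prime divides $mm'$, and it divides $f_j\fc_j^{-1}$ with probability $O(1/z)$. So these blocks cover a proportion $O(z^{-1}\log\Delta)$. On the other blocks we may replace $\fc_j$ by $(r_0,mm')$, because $w$ ignores $z$-smooth factors. Lemma~\ref{lm:Fourier} and Parseval's identity then give \eqref{eq:cut}.

For a form in one variable, we cut the range into cubes of side $Y$ in the same way. The indicator function of a cube has a Fourier transform of $L^1$-norm $O((\log Y)^d)$, so $\mathbb E[w_j]=1+o(1)$.

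There are at most six forms. Replace the weights of the forms in two variables by $1$, one at a time. Once the third variable is fixed, the other weights depend on $t$ alone or on $t'$ alone, so \eqref{eq:cut} applies. Hence $\mathbb E[\prod w_j]=1+o(1)$. A random triple therefore succeeds with probability at least $1/z$, and trial division detects success.
\end{proof}

\section{Units, symbols, and an explicit cocycle}\label{sec:symbols}
Let $S$ be the set of primes of $K$ above the rational primes $p\le y$, and let $R$ be the ring of $S$-integers. In \S\ref{sec:Hecke} we will choose four distinct moderate primes $p_i>\Delta$. Put $R^+=R[1/p_1p_2p_3p_4]$, and let $R_*$ stand for either $R$ or $R^+$. We fix a large absolute constant $n$ and put $N=n+1$.

\subsection{Ideals and units}
\begin{Lemma}\label{lm:PID}
The ring $R_*$ is principal. Given moderate data, the following can be found quickly, and the results are moderate.
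\begin{itemize}
\item[(a)] An element of a fractional $\Oc$-ideal $\fa$ which generates $\fa R_*$, and an $R_*$-basis of $LR_*$ for an $\Oc$-lattice $L\subset K^N$.
\item[(b)] A unit of $R_*$ congruent to $r$ modulo $m$, if $r$ and $m\ne0$ are coprime in $R_*$.
\item[(c)] A factorization of an element of $\SL_N(R_*)$ into $O(1)$ elementary matrices.
\end{itemize}
\end{Lemma}
\begin{proof}
Clear denominators and apply Proposition~\ref{prop:smooth} to the form $r+mt$. This gives (b), and for $\fa=(r,m)$ it gives a generator of $\fa R_*$. Every ideal class contains a moderate ideal, so $R_*$ is principal. A triangular basis of $LR_*$ is obtained from the ideals cut out by the coordinate flag. For (c), apply Gaussian elimination, using (a) and (b) to turn each pivot into a unit.
\end{proof}

For a subgroup $\Mc$ of an abelian group and a prime $\ell$, let $\Mc_\ell$ be the group of elements $x$ such that $mx\in\Mc$ for some $m$ prime to $\ell$. Then $\Mc=\bigcap_\ell\Mc_\ell$. The \emph{saturation} of $\Mc$ is defined by allowing all $m\ge1$. The next lemma is the sample compression argument of Littlestone and Warmuth.

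\begin{Lemma}\label{lm:sample}
Consider a probability distribution on an abelian group with $s$ generators. Suppose that at most $J$ primes divide the index of any subgroup generated by samples in its saturation. Let $0<\epsilon<1/2$. With probability at least $1-\epsilon$, the group $\Mc$ generated by $(s+\log(2+J)+1/\epsilon)^{O(1)}$ samples has the following property: for every $\ell$, a new sample lies in $\Mc_\ell$ with probability at least $1-\epsilon$.
\end{Lemma}
\begin{proof}
Over $\Q$ or $\Z_{(\ell)}$, the span of $m$ samples is spanned by $s$ of them, by Nakayama's lemma. The probability that this span has measure less than $1-\epsilon$ is thus at most $m^s(1-\epsilon)^{m-s}$. Apply this over $\Q$ to a first batch of samples. This settles all but at most $J$ primes $\ell$. For those, apply it over $\Z_{(\ell)}$ to a second batch.
\end{proof}

\begin{Lemma}\label{lm:units}
One can quickly find $y^{O(1)}$ moderate units which generate $R_*^\times$ with probability $1-o(1)$.
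\end{Lemma}
\begin{proof}
By Lemma~\ref{lm:PID}(a) it is enough to treat $R$. Consider pairs $E=(\fa,v)$, where $\fa R=R$ and $v\in K\otimes\R$ has positive real components. The group $R^\times$ acts on them by $sE=(s\fa,|s|v)$. Choose $\alpha$ uniformly among the nonzero elements of $\fa$ minimizing the length of $\alpha/v$. By Minkowski's theorem $\fa/\alpha$ is moderate. Let $x$ be the generator of $(\fa/\alpha)R$ given by Lemma~\ref{lm:PID}, and put $\psi(E)=\alpha x\in R^\times$. Then $\psi(sE)$ has the same law as $s\psi(E)$.

If $E'$ differs from $E$ by one prime of $S$, or by a bounded factor in $v$, then $\psi(E')/\psi(E)$ is moderate. Joining $(\Oc,1)$ to $E$ by such steps writes $\psi(E)$ as a product of moderate units. Taking $E=s(\Oc,1)$, we see that moderate units generate $R^\times$.

Now choose the valuations of $\fa$ on $S$ and the components of $\log v$ uniformly between $\pm(\log\Delta)^2$. Multiplication by a moderate unit changes this law by $o(1)$ in total variation. A proper subgroup of $R^\times$ misses some moderate unit, so it contains $\psi(E)$ with probability at most $1/2+o(1)$. In the logarithmic embedding, the samples have length $y^{O(1)}$ and nonzero vectors have length $\gg1$. So Lemma~\ref{lm:sample} applies with $J=y^{O(1)}$.
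\end{proof}

The multiplicative relations among finitely many elements of $K$ can be found in polynomial time \cite{Ge}. We can therefore compute in the subgroup $W(R_*)\subset W(K)$ generated by the $s\wedge t$ with $s,t\in R_*^\times$. This subgroup is the antisymmetric square of $R_*^\times$, since $R_*^\times$ is a direct summand of $K^\times$.

\subsection{Elimination of large primes}
\begin{Proposition}\label{prop:descent}
Let $\omega$ be a sum of terms $a\wedge b$ with moderate entries, and suppose that its tame symbols at the primes of $R_*$ are trivial. Then $\omega=\delta\eta+\Psi$, with $\eta\in\Pc(K)$ and $\Psi\in W(R_*)$. If $\omega$ has $O(1)$ terms, then $\eta$ and $\Psi$ can be found quickly, as sums of $(\log\Delta)^{O(1)}$ terms with moderate entries.
\end{Proposition}
\begin{proof}
Write $\sim$ for equality up to explicit elements of $\delta\Pc(K)+W(R_*)$. Choose a moderate generator $\pi\in\Oc$ for each prime of $R_*$ that occurs. Each entry is a product of $O(\log\Delta)$ factors which are either $\pi^{\pm1}$ or moderate units. To see this, apply Lemma~\ref{lm:PID}(a) to the partial products of its prime factorization. We expand $\omega$ by bilinearity.

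Since $\delta([x]+[1/x])=x\wedge(-x)$, we have $\pi\wedge\pi\sim\pi\wedge(-1)$. For $\pi\ne\pi'$, Proposition~\ref{prop:smooth} provides units
$$
x_1=1+\pi t_1,\qquad x_2=\pi'+\pi t_2,\qquad x_3=t_2-\pi't_1.
$$
They satisfy $\pi'x_1+\pi x_3=x_2$, so $\delta[\pi x_3/x_2]=(\pi x_3/x_2)\wedge(\pi'x_1/x_2)$. This removes the terms $\pi\wedge\pi'$. We are left with $\omega\sim\sum_\pi\pi\wedge u_\pi$, where $u_\pi$ is a product of moderate units. By hypothesis $u_\pi\equiv1\bmod\pi$.

Use Lemma~\ref{lm:PID}(b) to replace each partial product of $u_\pi$ by a moderate unit congruent to it modulo $\pi$. This writes $u_\pi$ as a product of moderate units congruent to $1$. Let $b/a$ be one of them, where $a,b\in\Oc$ are moderate units of $R_*$. Put $s=1+\pi t_1$, $x=a+\pi t_2$ and $x'=a+\pi t_3$. By Proposition~\ref{prop:smooth}, we can arrange that
$$
s,\quad x,\quad x',\quad\frac{as-x}\pi=at_1-t_2,\quad\frac{x-x'}\pi=t_2-t_3,\quad\frac{x'-bs}\pi=\frac{a-b+\pi t_3-\pi bt_1}{\pi}
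$$
are all units. If $v,v'$ are consecutive terms of $as,x,x',bs$, then $1-v'/v$ is $\pi$ times a unit. Using $\delta[v'/v]$, we get $\pi\wedge(v'/v)\sim0$. Adding the three relations gives $\pi\wedge(b/a)\sim0$.
\end{proof}

\subsection{Goncharov's cocycle}\label{subsec:cocycle}
Cochains on a set are functions of ordered tuples, and $\cb$ is the usual coboundary. Let $(g_0,\dots,g_k)$ be a tuple in $\GL_N(K)$. For nonnegative integers $t_0+\dots+t_k=N$, let $m_t$ be the determinant formed by the first $t_0$ columns of $g_0$, the first $t_1$ columns of $g_1$, and so on. The tuple is \emph{generic} if no $m_t$ vanishes. For $|\alpha|=N-2$ write $(ij)_\alpha=m_{\alpha+e_i+e_j}$. Following \cite{Gon} and \cite{GTZ}, define invariant cochains on generic triples and quadruples by
$$
c_2=\sum_\alpha\frac{(01)_\alpha}{(02)_\alpha}\wedge\frac{(12)_\alpha}{(02)_\alpha},\qquad
c_3=\sum_\alpha\Big[\frac{(03)_\alpha(12)_\alpha}{(02)_\alpha(13)_\alpha}\Big].
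$$
A generic cycle with $O(1)$ terms can be coned off from an integer matrix with bounded entries. Doing this inductively for the tuples with $g_0=1$, we obtain an equivariant chain map from all tuples to generic ones. We use it to extend $c_2$ and $c_3$ to all tuples. On moderate tuples, they are sums of $O(1)$ terms with moderate entries. We recall the proof of their basic properties.

\begin{Lemma}\label{lm:cocycle}
We have $\delta c_3=\cb c_2$ and $\cb c_3=0$. The cochain $c_2$ induces $\pm{\rm id}$ on $H_2(\SL_N(K))=K_2(K)$, and $c_3$ maps $H_3(\SL_n(R))$ onto $\Bc(K)$.
\end{Lemma}
\begin{proof}
For $N=2$, the first identity follows by expansion from the Pl\"ucker relation $(03)(12)+(01)(23)=(02)(13)$, and the second is the five-term relation. For general $N$, add these identities over $\alpha$. The term of the $i$-th face belongs to the desired sum when $\alpha_i=0$. Group the other terms by writing $\alpha=\alpha'+e_i$, and for fixed $\alpha'$ index the minors $m_{\alpha'+e_i+e_j+e_k}$ by the complement of $\{i,j,k\}$. For five matrices, these minors satisfy the Pl\"ucker relations of five vectors in a plane, and the terms form a five-term relation. For four matrices, they form the alternating sum of $(m_r/m_q)\wedge(m_p/m_q)$ over the triples $p<q<r$, which is zero.

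Consider a subgroup fixing a vector $v$. Put $v$ in front of each tuple, and repeat the summation with those $\alpha,\alpha'$ whose new coordinate is $0$. This gives an invariant homotopy from $(c_2,c_3)$ to the corresponding cochains for $K^N/Kv$. For $c_3$, which involves only cross-ratios, it is enough that the line $Kv$ be fixed. So $c_2$ restricts on $\SL_2(K)$ to the class of the Kubota--Matsumoto cocycle, and $H_2(\SL_2(K))$ maps onto $K_2(K)$. Similarly, on $\GL_2(K)$, embedded by $g\mapsto{\rm diag}(g,\det g^{-1},1,\dots,1)$, the class of $c_3$ is that of the cross-ratio. The latter maps $H_3(\GL_2(K))$ onto $\Bc(K)$ by \cite[Th.~2.1]{Sus}.

Finally, $K_3(R)\to K_3(K)$ is onto by localization, since $K_2$ of a finite field vanishes, and $K_3(K)\to H_3(\SL(K))$ is onto by the Hurewicz theorem. By homology stability \cite{vdK}, $H_3(\SL_n(R))\to H_3(\SL_N(K))$ is onto for $n$ large.
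\end{proof}

Put $\Gamma=\SL_N(R^+)$. The cochain $c_2$ defines a central extension of $\SL_N(K)$ by $K_2(K)$, in which an elementary matrix has a canonical lift as a commutator. Lifting a factorization of each element of $\Gamma$ into elementary matrices over $R^+$ gives a section whose cocycle takes values in $K_2(R^+)$. We thus obtain an invariant $1$-cochain $c_1$ on $\Gamma$, with values in $W(K)$, such that $c_2-\cb c_1$ has trivial tame symbols at the primes of $R^+$. By Lemma~\ref{lm:PID}(c), its values on moderate pairs have $O(1)$ moderate terms.

Apply Proposition~\ref{prop:descent} to $c_2-\cb c_1$ on the moderate triples $(1,\gamma,\gamma')$, with an exponent large enough to cover all those met in \S\S\ref{sec:proof1}--\ref{sec:proof2}. Put $\eta=0$ on the other triples $(1,\gamma,\gamma')$, and extend $\eta$ by invariance. Define
\begin{equation}\label{eq:beta}
\Psi=c_2-\cb c_1-\delta\eta,\qquad\beta=c_3-\cb\eta.
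\end{equation}
Then $\beta$ is a cocycle cohomologous to $c_3$, we have $\delta\beta=\cb\Psi$, and $\Psi$ takes values in $W(R^+)$ on moderate triples.

The algorithm stores the output of each randomized subroutine used to define these functions, and reuses it on the same input. In the analysis we regard all these outputs as fixed in advance.

\section{Lattices and Hecke neighbours}\label{sec:Hecke}
\subsection{Small chains}
Let $\Xc$ be the set of pairs $(L,g)$, where $L$ is an $\Oc$-lattice with $LR=R^n$ and $g\in\GL_n(K\otimes\R)$. The group $\Gamma'=\GL_n(R)$ acts freely on $\Xc$, so the complex $C(\Xc)$ of tuples is a free resolution of $\Z$. A point is \emph{$r$-thick} if the successive minima of the Euclidean lattice $g^{-1}L$ lie in $[\Delta^{-r},\Delta^r]$. A tuple is \emph{$r$-small} if its points are $r$-thick and any two of them satisfy
$$
[L:L\cap L']\le y^r,\qquad\|g^{-1}g'\|\le y^r.
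$$
Let $C(r)$ be the subcomplex spanned by the $r$-small tuples. The next lemma holds for any fixed $n\geq1$ and any $y$ with $2\le y\le\Delta^{O(1)}$.

\begin{Lemma}\label{lm:retract}
For each $r$ there are a constant $r'\ge r$ and an equivariant, augmentation-preserving chain map $C(\Xc)\to C(r')$, defined in degrees at most $4$, which is the identity on $C(r)$.
\end{Lemma}
\begin{proof}
By induction on the degree, it suffices to show that a reduced cycle of degree $k\le3$ in $C(r)$ bounds in some $C(r')$. Below, the constants implicit in ``small'' and ``thick'' increase a bounded number of times.

First consider cycles of lattices alone. Choose lattices $M_0\supset\dots\supset M_m$ with $M_jR=R^n$ and successive indices at most $y^d$, such that all vertices of the cycle lie between $M_m$ and $M_0$. The maps $L\mapsto L\cap M_j$ do not increase the indices $[L:L\cap L']$. The prisms between consecutive maps are therefore small, and they contract the cycle.

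Next fix $L$ and let $g$ vary. The forms $v\mapsto\|g^{-1}v\|^2$ make up a convex cone, and affine simplices turn our cycle into a singular cycle of thick forms. Rescale these forms to have minimum $1$ on $L$. Ash's deformation \cite{Ash} retracts the space of forms of minimum $1$ onto the subspace of those whose minimal vectors span $K^n$. It keeps the minimum and never increases lengths, so it stays among thick forms. The retract is contractible and consists of thick forms. Hence the singular cycle bounds among thick forms. Subdividing finely and keeping the vertices gives a small chain. The subdivided cycle is homologous to the original one through small chains, since any tuple inside one of the affine simplices is small.

For the general case, the Eilenberg--Zilber maps and homotopy are natural, so they preserve smallness. We may thus work with a cycle $\sum_\sigma\sigma\otimes\tau_\sigma$, where $\sigma$ runs over tuples of lattices and $\tau_\sigma$ is a chain of matrices $g$, thick for these lattices. Project it to the first factor and fill the projection. Lift the filling by choosing a thick $g$ for each simplex, and subtract the boundary of the lift. Now, for the $\sigma$ of largest degree, the $\tau_\sigma$ are reduced cycles. Write $\tau_\sigma=\partial\tau'_\sigma$ by the previous paragraph and subtract $\pm\partial(\sigma\otimes\tau'_\sigma)$. This lowers the largest degree, so we finish in $k+1$ steps.
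\end{proof}

We fix $r$ large enough for the cycles of \S\ref{subsec:K2}, which do not involve the $p_i$. From now on \emph{small} means $r'$-small.

\subsection{Clouds and tests}
Let $G=G_0\times G_1\times\dots\times G_4$, where
$$
G_0=\SL_N(K\otimes\R)\times\prod_{v\in S}\SL_N(K_v),\qquad G_i=\prod_{v\mid p_i}\SL_N(K_v).
$$
Then $\Gamma$ is a lattice in $G$. Let $U$ be the product of the groups $\SL_N(\Oc_v)$ over the finite places in this product, and let $U_i=U\cap G_i$. Put $a_i={\rm diag}(p_i,1,\dots,1,p_i^{-1})$ and
$$
\Omega(c)=\Big\{g\in G:\ \|g_\infty\|\le y^c,\ \prod_{v\in S}\|g_v\|\le y^c,\ g_i\in U_ia_iU_i\text{ for }1\le i\le4\Big\}.
$$
Let $\Theta=\{\|g_\infty\|\le2\}\times U$. Random elements of these sets are drawn from Haar measure.

We transfer the cochains \eqref{eq:beta} to $G$ by an equivariant map $\gamma:G/U\to\Gamma$. An element $g$ determines the lattice $L$ of vectors $x\in(R^+)^N$ with all $g_v^{-1}x$ integral, and the length $\|g_\infty^{-1}x\|$. Choose successively $x_1,\dots,x_N\in L$, each shortest outside the $K$-span of the previous ones. Break ties by the lexicographic order of $g_\infty^{-1}x$. If $m$ is the matrix with these columns, the pair $(m^{-1}L,\det m)$ depends only on $\Gamma g$. For each value of this pair, fix a basis matrix $m'$ of $m^{-1}LR^+$ with $\det(mm')=1$, and put $\gamma(g)=mm'$. If the product of the norms of $g$ is $\Delta^{O(1)}$, then by Lemma~\ref{lm:PID}(a) we can take $\gamma(g)$ moderate and find it quickly. This will be the case for every $g$ used by the algorithms.

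Real random numbers cause no difficulty, here or in Lemma~\ref{lm:units}. The discrete outcome of a sample is determined by the signs of $\Delta^{O(1)}$ polynomials of bounded degree in a bounded number of real parameters. Sampling on a fine enough grid, of mesh $\Delta^{-O(1)}$, changes its law by at most $1/\Delta$, and we take only $y^{O(1)}$ samples.

A point $x\in\Xc$ is represented by an element of $\GL_n(K\otimes\R)\times\prod_{v\in S}\GL_n(K_v)$. Let $\iota(x)\in G_0$ be its image under $g\mapsto{\rm diag}(g,\det g^{-1})$, and embed $\Gamma'$ in $\Gamma$ by the same formula. The \emph{cloud} of $x$ is the probability space $\iota(x)\Omega(1)\subset G$. It depends only on $x$, and it does so $\Gamma'$-equivariantly.

A \emph{mixture} of a quadruple $(g_0,\dots,g_3)$ in $G$ is a quadruple whose $j$-th entry has the same $G_i$-component as $g_{\phi_i(j)}$ for each $i$. Here $\phi_0,\dots,\phi_4$ are maps from $\{0,1,2,3\}$ to itself, and at least one of $\phi_1,\dots,\phi_4$ is required to be constant.

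Let $\Phi$ be the Alexander--Whitney map for the five factors of $G$, followed by the shuffle map. It is an equivariant chain map on tuples in $G$, equal to the identity in degree $0$. \emph{It sends a quadruple to a signed sum of its mixtures.} Indeed, in a tensor of total degree $3$, one of the four factors $G_1,\dots,G_4$ has degree $0$.

A \emph{test} is the family of mixtures of $(k\omega_0,\dots,k\omega_3)$, where $k\in\Theta$ and $\omega_j\in\Omega(c)$ are independent. A test can be sampled quickly modulo $U$. There are only $y^{O(1)}$ choices at the places in $S$, and at $p_i$ we use a random element of $\SL_N(\Oc/p_i^2)$.

\begin{Proposition}\label{prop:spread}
One can choose the constant $c$ and the moderate primes $p_i$ so that the following holds. Let $\mathcal E$ be a measurable $\Gamma$-invariant set of quadruples in $G$, which a test meets with probability at most $\epsilon$. Let $(x_0,\dots,x_3)$ be any small quadruple, and choose $g_j$ independently in the cloud of $x_j$. Then the probability that a mixture of $(g_j)$ lies in $\mathcal E$ is at most $y^{O(1)}(\epsilon+1/\Delta)$.
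\end{Proposition}
\begin{proof}
Let $x$ be an $r'$-thick point. Choose $k\in\Theta$ and $h\in U_ia_iU_i$ independently. We claim that $\Gamma\iota(x)kh$ is within $1/\Delta$ of the invariant probability measure on $\Gamma\backslash G$, in total variation.

Normalize $U$ to have volume $1$. By strong approximation and Siegel's volume formula, $\Gamma\backslash G$ has volume $\Delta^{O(1)}$. The lattice of $\iota(x)$ is the sum of a thick lattice and its inverse determinant, so its successive minima are $\Delta^{\pm O(1)}$. It therefore has $\Delta^{O(1)}$ automorphisms of bounded norm. It follows that the density $\psi$ of $\Gamma\iota(x)k$ is at most $\Delta^{O(1)}$, with an exponent independent of the $p_i$.

By strong approximation, the $G_i$-invariant vectors in $L^2(\Gamma\backslash G)$ are constant, and the same holds for each factor of $G_i$. For $N\ge3$, Oh's bound \cite{Oh} applies to every unitary representation of $\SL_N(K_v)$ without invariant vectors. It shows that matrix coefficients of $\SL_N(\Oc_v)$-fixed unit vectors are $O(p_i^{-1/2})$ at $a_i$, with an absolute constant. So averaging over $h$ multiplies $\|\psi-1\|_2$ by $O(p_i^{-1/2})$. The claim follows once the $p_i$ exceed a fixed power of $\Delta$. It also holds with $\iota(x)$ replaced by $1$.

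For $c$ large, the clouds of the $x_j$ lie in $\iota(x_0)k\Omega(c)$ for every $k\in\Theta$, and they have relative measure $y^{-O(1)}$. At the cost of a factor $y^{O(1)}$, we may therefore assume that $g_j=\iota(x_0)k\omega_j$. Fix the maps $\phi_0,\dots,\phi_4$, with $\phi_i$ constant for some $i\ge1$. The mixture is then $\iota(x_0)kh\cdot(s_0,\dots,s_3)$, where the $s_j$ have trivial $G_i$-component, and $k$, $h$ and $(s_j)$ are independent. By the claim, its law modulo $\Gamma$ is within $2/\Delta$ of that of $kh\cdot(s_0,\dots,s_3)$. The latter quadruple is a member of a test.
\end{proof}

\subsection{The majority vote}
Let $\tilde\Xc$ be the set of pairs formed by a point of $\Xc$ and a point of its cloud. We consider $\Gamma'$-invariant cochains with values in a countable abelian group, measurable in the cloud variables. For two such cochains, $f\approx f'$ means the following: over \emph{every} small tuple, they agree with probability $1-O(\epsilon)$ when the cloud points are chosen independently. The implied constants are absolute.

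\begin{Lemma}\label{lm:vote}
Let $h$ be a $2$-cochain on $\tilde\Xc$. Let $f$ be a $3$-cochain on $\Xc$ which vanishes when two consecutive entries coincide. Suppose that $\cb h\approx f$, with $\epsilon$ sufficiently small. Then there are a $2$-cochain $\bar h$ on $\Xc$ and a $1$-cochain $h'$ on $\tilde\Xc$ such that $h\approx\bar h+\cb h'$, and $\cb\bar h=f$ on all small quadruples.
\end{Lemma}
\begin{proof}
Over a small quadruple with two equal consecutive entries, we have $\cb h\approx0$. We subtract two coboundaries from $h$. All choices are made by averaging, once in each orbit of the free action of $\Gamma'$.

For each thick $x$, fix a point $b$ of its cloud such that $\cb h(b,\cdot,\cdot,\cdot)\approx0$ on this cloud. Subtract the coboundary of the cochain equal to $h(b,g,g')$ on pairs over $(x,x)$, and to $0$ over pairs of distinct points. Now $h\approx0$ over the triples $(x,x,x)$.

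For each small pair $x\ne x'$, fix $b,b'$ in their clouds, and put
$$
h_1(g,g')=h(b,g,g')-h(b,b',g')
$$
on pairs over $(x,x')$. Put $h_1=0$ over $(x,x)$. For a suitable choice of $b,b'$, the cocycle identity on $(b,g_0,g_1,g')$ gives $h\approx\cb h_1$ over $(x,x,x')$. The identities on $(b,g,g_0',g_1')$ and $(b,b',g_0',g_1')$ give the same over $(x,x',x')$. After subtracting $\cb h_1$, we have $h\approx0$ over all small triples with two equal consecutive entries.

Take a small triple, and repeat one of its entries. The cocycle identity over this quadruple shows that resampling one cloud point changes $h$ with probability $O(\epsilon)$. So $h$ takes a single value $\bar h$ with probability $1-O(\epsilon)$. Then $\cb\bar h\approx f$. Neither side is random, so they are equal.
\end{proof}

\section{Proof of Theorem~\ref{th:gen}}\label{sec:proof1}
\begin{proof}
The algorithm finds generators of $(R^+)^\times$ by Lemma~\ref{lm:units}. It then draws $y^{O(1)}$ tests and evaluates $\beta$ on their members. Let $\Mc\subset\Pc(K)$ be the group generated by these values. Since $\delta\Mc\subset W(R^+)$, integer linear algebra gives generators of $\Mc\cap\Bc(K)$, and these are the output. The expected time is $y^{O(1)}=\mathsf L(\Delta)^{O(1)}$, and we stop the algorithm at a large multiple of this bound. We must show that $\Bc(K)\subset\Mc$ with high probability.

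The samples lie in $\delta^{-1}(W(R^+))$. This group is an extension of a subgroup of $W(R^+)$ by $\Bc(K)$. So it has $y^{O(1)}$ generators, and its torsion has bounded exponent. By Proposition~\ref{prop:height} and Cramer's rule, the subgroup of $\Pc(K)\otimes\Q$ generated by the moderate symbols embeds in $\Z^m$, with $m\le\Delta^{O(1)}$, in such a way that these symbols have coordinates at most $\exp(\Delta^{O(1)})$. The index of a subgroup of $\Z^m$ in its saturation divides a nonzero minor of its generators. Hence Lemma~\ref{lm:sample} applies to each member of a test, with $J=\Delta^{O(1)}$ and with $\epsilon$ any fixed power of $1/y$. We may thus assume that, for every prime $\ell$, all values of $\beta$ on a new test lie in $\Mc_\ell$ with probability at least $1-y^{-C}$, where $C$ is a large constant.

Fix $\ell$, and let $\tilde f$ be the cocycle $\beta\circ\Phi$ on $\tilde\Xc$, with values in $\Pc(K)/\Mc_\ell$. By Proposition~\ref{prop:spread}, we have $\tilde f\approx0$ with $\epsilon=1/y$. Choose an equivariant section of $\tilde\Xc\to\Xc$. The prism formula and the normalization of cochains give
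$$
\tilde f=f-\cb h,
$$
where $f$ is an invariant cocycle on $\Xc$ which vanishes when two consecutive entries coincide. By Lemma~\ref{lm:vote}, the restriction of $f$ to $C(r')$ is the coboundary of an invariant cochain. By Lemma~\ref{lm:retract}, $f$ then vanishes on $H_3(\Gamma')$.

The class of $f$ is the pullback of the class of $c_3$, reduced modulo $\Mc_\ell$. Lemma~\ref{lm:cocycle} now gives $\Bc(K)\subset\Mc_\ell$. This holds for all $\ell$, so $\Bc(K)\subset\Mc$.
\end{proof}

\section{Proof of Theorem~\ref{th:zeta}}\label{sec:proof2}
\subsection{The cokernel}\label{subsec:K2}
Lichtenbaum's formula involves the order of the tame kernel $K_2(\Oc)$. We obtain it from the same computation, with a few more samples.

\begin{Lemma}\label{lm:K2}
With probability $1-o(1)$, one can quickly compute $|K_2(\Oc)|$. Moreover $|K_2(\Oc)|\le\exp(y^{O(1)})$.
\end{Lemma}
\begin{proof}
By \cite{Gro}, $K_2(\Oc)$ lies in the group generated by symbols whose entries are units outside the primes of norm at most $4\Delta^{3/2}$. Such entries are products of moderate elements. By Proposition~\ref{prop:descent}, $K_2(\Oc)$ thus lies in the image of $W(R)$ in $K_2(K)$. It is the kernel of the tame symbols at $S$ on this image, and the residue fields at $S$ have at most $y^d$ elements. So it suffices to find the kernel of $W(R)\to K_2(K)$.

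Let $s,t$ be two of our generators of $R^\times$. The commuting matrices
$$
{\rm diag}(s,s^{-1},1,1,\dots,1),\qquad{\rm diag}(t,1,t^{-1},1,\dots,1)
$$
define a class in $H_2(\SL_n(R))=K_2(R)$, which is the symbol $\{s,t\}$ up to sign \cite[\S8]{Mil}. In the diagonal group over the places in $S$ and at infinity, write each matrix as a product of $k$ factors, where $3\le k\ll\log\Delta$. Each factor is either a bounded archimedean element, or is supported at one place of $S$ with valuations $0,\pm1$, and the partial products have norm $\Delta^{O(1)}$. The partial products form a $\Z^2$-periodic grid in $\Xc$. Triangulating it gives a cycle $\fz_{s,t}$ in the coinvariants of $C(r)$, with $2k^2$ triangles, which represents the above class.

Lift $\fz_{s,t}$ to $\tilde\Xc$ by choosing an independent cloud point for each $\Z^2$-orbit of vertices of the grid. Call the lift $\tilde\fz_{s,t}$. With a suitable orientation, Lemma~\ref{lm:cocycle} shows that
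\begin{equation}\label{eq:torus}
\Psi(\Phi(\tilde\fz_{s,t}))-s\wedge t\in W(R^+)
\end{equation}
vanishes in $K_2(K)$. Let $\Lambda$ be generated by $\delta\Mc$ and by $y^{O(1)}$ samples of \eqref{eq:torus} for each pair $s,t$. All these elements have coordinates with $y^{O(1)}$ bits. By Lemma~\ref{lm:sample}, we may assume that, for all $s,t$ and $\ell$, a new sample of \eqref{eq:torus} lies in $\Lambda_\ell$ with probability at least $1/2$.

Work modulo $\Lambda_\ell$, and put $h=\Psi\circ\Phi$. Since $\cb\Psi=\delta\beta$, Proposition~\ref{prop:spread} gives $\cb h\approx0$ with $\epsilon=1/y$. Lemma~\ref{lm:vote} yields a cocycle $\bar h$ on $C(r')$. The three vertices of each triangle are lifted independently, so $h(\tilde\fz_{s,t})=\bar h(\fz_{s,t})$ with probability $1-O(k^2/y)$. Hence $\bar h(\fz_{s,t})=s\wedge t$.

Suppose that $\omega=\sum n_{s,t}\,s\wedge t$ vanishes in $K_2(K)$. The map $K_2(R)\to K_2(K)$ is injective, so $\sum n_{s,t}\fz_{s,t}$ is zero in $H_2(\Gamma')$. By Lemma~\ref{lm:retract}, it bounds in the coinvariants of $C(r')$. Applying $\bar h$, we get $\omega\in\Lambda_\ell$ for all $\ell$. The desired kernel is therefore $\Lambda\cap W(R)$. The resulting presentation of the finite group $K_2(\Oc)$ has $y^{O(1)}$ bits, which gives the bound.
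\end{proof}

\subsection{The regulator}
\begin{proof}[Proof of Theorem~\ref{th:zeta}]
The map $\xi\mapsto(\Dc(\sigma_i\xi))_i$ identifies $\Bc(K)$ modulo torsion with a lattice in $\R^{r_2}$. Let ${\rm Reg}$ be its covolume. For abelian fields, Lichtenbaum's formula at $s=-1$ is known, including the power of $2$ (see \cite{BJGRY} and the references there). Together with the functional equation, Bloch's description of the regulator by $\Dc$, and Suslin's theorem, it gives
\begin{equation}\label{eq:Licht}
\zeta_K(2)=c\cdot\pi^{2(r_1+r_2)}\Delta^{-3/2}\cdot|K_2(\Oc)|\cdot{\rm Reg},
\end{equation}
where $c$ lies in a finite set of positive rationals depending only on $d$.

Since $\zeta_K(2)\ge1$, Lemma~\ref{lm:K2} gives ${\rm Reg}\ge\exp(-y^{O(1)})$. The generators from Theorem~\ref{th:gen} have images of length at most $\exp(y^{O(1)})$. So the nonzero vectors of the lattice have length at least $\exp(-y^{O(1)})$. Approximating these images to $y^{O(1)}$ bits, we obtain a basis as integer combinations of the generators by lattice reduction \cite{BP}. Finally, a bounded number of Euler factors gives $\zeta_K(2)$ accurately enough to identify $c$ in \eqref{eq:Licht}. We return $q=c\,|K_2(\Oc)|$.
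\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L}]
Take $K=\Q(\sqrt D)$, so that $\zeta_K(2)=\pi^2L(2,\chi_D)/6$. The right-hand side of \eqref{eq:zeta} is described by $y^{O(1)}$ bits, and $\Dc$ can be evaluated in time polynomial in the precision. For $D<0$, the volume of the Bianchi orbifold is $|D|^{3/2}\zeta_K(2)/(4\pi^2)$ by Humbert's formula.
\end{proof}

\appendix
\section{Heights of relations in the pre-Bloch group}
We prove here the bound used in \S\ref{sec:proof1}. It is crude, but only its double logarithm affects the running time.

\begin{Proposition}\label{prop:height}
Fix $A$, and consider the $x\in K\setminus\{0,1\}$ whose coordinates have numerators and denominators at most $\Delta^A$. The linear relations among the corresponding symbols $[x]$ in $\Pc(K)\otimes\Q$ are spanned by integer vectors with entries at most $\exp(\Delta^{O(1)})$.
\end{Proposition}
\begin{proof}
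All chains have rational coefficients. A chain in a bar complex is called moderate if its matrices are. Let $R'$ be obtained from $\Oc$ by inverting all primes up to $\Delta^{A'}$, with $A'$ large. Let $T$ be the diagonal torus of $\GL_2$.

In the bar complex of $\GL_N(R')$ or $T(R')$, a moderate cycle of degree at most $3$ which bounds is the boundary of a moderate chain. To see this, apply Lemma~\ref{lm:retract} in rank $N$, with $y$ replaced by $\Delta^{A'}$. The orbit of the standard point embeds the group in $\Xc$, and moderate tuples become small. Conversely, by Minkowski's theorem a thick point is within distance $\Delta^{O(1)}$ of this orbit, both in index and in norm. An equivariant choice of a nearby orbit point sends small tuples back to moderate ones. For $T$, use the case of rank $1$ and the Eilenberg--Zilber theorem.

For an infinite field $F$, let $c'$ be the $3$-cocycle on $\GL_2(F)$ with values in $\Pc(F)\otimes\Q$ given by the cross-ratio of the points $g_i\infty$, and by $0$ when two of them coincide. It vanishes on $T$. Suslin's computation of the spectral sequence of the action on $\mathbb P^1(F)$ \cite[\S2]{Sus} shows the following. Each $[x]$ is the value of $c'$ on a chain whose boundary lies in $T(F)$, and the class of this boundary in $H_2(T(F),\Q)$ is the image of $x\wedge(1-x)$ under a natural linear map.

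Apply this once, to $F=\Q(t)$ and $x=t$, and call the chain $b(t)$. Only finitely many rational functions occur in $b(t)$ and in the identities expressing these properties. So we can specialize $t$ to any $x$ outside a fixed finite set. Each exceptional $[x]$ is a combination of non-exceptional moderate symbols, by one five-term relation, so we may ignore them. The chains $b(x)$ are moderate and lie in $\GL_2(R')$.

We claim that $\sum n_x[x]=0$ if and only if there is a moderate chain $w$ in $T(R')$ such that $\sum n_xb(x)-w$ is a cycle whose image in $\SL_N(R')$ bounds a moderate chain in $\GL_N(R')$. Here $\GL_2$ is embedded as in the proof of Lemma~\ref{lm:cocycle}. If such chains exist, then evaluating $c_3$, which agrees with $c'$ on cycles, gives the relation.

Conversely, the relation implies $\sum n_x\,x\wedge(1-x)=0$ in $W(K)\otimes\Q$. The map $H_2(T(R'),\Q)\to H_2(T(K),\Q)$ is injective, so $\sum n_x\partial b(x)=\partial w$ for a moderate chain $w$ in $T(R')$. The cocycle $c_3$ vanishes on the resulting cycle. By stability and localization, $H_3(\SL_N(R'),\Q)=K_3(K)\otimes\Q$ has dimension $r_2$, so by Lemma~\ref{lm:cocycle} the map $c_3$ identifies it with $\Bc(K)\otimes\Q$. Hence the cycle bounds, and it bounds a moderate chain. This proves the claim.

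The space of relations is thus a projection of the solution space of a linear system with $\Delta^{O(1)}$ unknowns and rational coefficients of bounded height. Cramer's rule completes the proof.
\end{proof}

\end{document}
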